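\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Self-Orthogonal Codes from Vectorial Dual-Bent Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wei, Fu and Li proved that the preimage of any nonempty set under a vectorial dual-bent function with their Condition I defines a $q$-ary self-orthogonal code with at most five weights. They also determined its weight distribution and studied the optimality of its dual. We give a short, self-contained proof of the whole theorem from a single character sum. Self-orthogonality comes from a congruence modulo $(\zeta_p-1)^3$, by an argument that is the same for every $q$ and involves no counting of symbols or pairs of symbols. The same congruence applies to every vectorial bent function from $\mathbb{F}_p^n$ to $\mathbb{F}_p^m$ with weakly regular components and $(p-1)(n-2m)\geq 4$. This gives the self-orthogonality of all the other families of Wang et al.\ at once, without assumptions on duals or on homogeneity.
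\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. A linear code $C\subseteq\mathbb{F}_q^N$ is \emph{self-orthogonal} if it is contained in its dual $C^\perp$ with respect to the standard inner product. Such codes are used to build quantum codes and linear complementary dual codes, and bent functions have proved to be a good source of them.

Ternary self-orthogonal codes were obtained from weakly regular bent functions in \cite{HLL}, and $p$-ary ones in \cite{LH}. Wang, Wei, Fu and Li \cite{WWFL} placed these constructions in the framework of vectorial dual-bent functions \cite{CMP18}. Their main result, \cite[Theorem 1]{WWFL}, treats functions with a property called Condition I, in any characteristic and for an arbitrary set of values. Its proof takes the value distribution of the function from earlier papers and counts the occurrences of each symbol in a codeword. For $p=2$ it also counts the occurrences of each pair of symbols in two codewords.

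General criteria for self-orthogonality are now available. A code containing the all-one vector is self-orthogonal if it is $p$-divisible with $p$ odd (Li and Heng \cite{LH}), or $4$-divisible with $p=2$ (Heng and Xie \cite{HX}). Some codes of \cite[Theorem 1]{WWFL} have neither property. P.~Wang and Heng \cite{WH} use invariance of the defining set under a group of scalars when $q>3$, and separate criteria when $q=2,3$.

In this paper, we prove \cite[Theorem 1]{WWFL} in full from one formula for the character sums of the defining set. The main point is Lemma \ref{lem:so}: a congruence between these sums implies self-orthogonality, whatever the alphabet. Apart from Fourier inversion and Parseval's identity, we quote only the Hamming bound and the factorization of $p$ in $\mathbb{Z}[\zeta_p]$. The same lemma also gives \cite[Theorem 2]{WWFL} and the self-orthogonality statements of \cite[Theorems 3--8]{WWFL}. We do not rederive the weight tables in those last six theorems.

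Section II collects notation and standard facts. Section III proves the main theorem, and Section IV treats the remaining families. Section V compares the proof with earlier ones and credits the ideas it uses. Section VI concludes.

\section{Preliminaries}

\subsection{Notations}

The following symbols keep their meaning throughout.
\begin{itemize}
\item $q=p^t$, $\zeta_p=e^{2\pi\sqrt{-1}/p}$ and $\pi=\zeta_p-1$.
\item $V=\mathbb{F}_{p^{n_1}}\times\dots\times\mathbb{F}_{p^{n_s}}$, where $t\mid n_j$ for all $j$. We put $n=\sum_j n_j$ and $r=p^{n/2}$.
\item $[\alpha,x]=\sum_{j}Tr_t^{n_j}(\alpha_jx_j)$, a non-degenerate $\mathbb{F}_q$-bilinear form on $V$, and $\langle\alpha,x\rangle=Tr_1^t([\alpha,x])$.
\item $V_m^{(p)}$ is an $m$-dimensional $\mathbb{F}_p$-space, $m\geq1$, with a non-degenerate inner product $\langle\,,\rangle_m$.
\item $\chi_a(x)=\zeta_p^{\langle a,x\rangle}$ and $\chi_a(D)=\sum_{x\in D}\chi_a(x)$ for $a\in V$, $D\subseteq V$.
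\item $\delta_A$ is the indicator function of a set $A$, and $\delta_0=\delta_{\{0\}}$.
\item For $F:V\to V_m^{(p)}$ and a nonempty set $I\subseteq V_m^{(p)}$, we put $D_{F,I}=F^{-1}(I)$ and $\rho=|I|/p^m$.
\end{itemize}

\subsection{Some results on vectorial dual-bent functions}

For $g:V\to\mathbb{C}$, let $\widehat g(a)=\sum_{x\in V}g(x)\chi_{-a}(x)$. The \emph{Walsh transform} of $f:V\to\mathbb{F}_p$ is $W_f=\widehat{\zeta_p^f}$, and $f$ is \emph{bent} if $|W_f(a)|=r$ for all $a$. It is \emph{weakly regular} if $W_f(a)=\varepsilon_f\,r\,\zeta_p^{f^*(a)}$ for a constant $\varepsilon_f\in\{\pm1,\pm\sqrt{-1}\}$ and a function $f^*:V\to\mathbb{F}_p$, the \emph{dual} of $f$. For $p=2$ every bent function has this form, and one takes $\varepsilon_f=1$.

A function $F:V\to V_m^{(p)}$ is \emph{vectorial bent} if its components $F_c=\langle c,F\rangle_m$, $c\neq0$, are bent. It is \emph{vectorial dual-bent} if their duals are, in some order, the components of a vectorial bent function $F^*$.

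\subsection{Some results on linear codes}

To a nonempty set $D\subseteq V$ we attach the $q$-ary code
\begin{equation}\label{eq:code}
C_D=\{c_{\alpha,\beta}=([\alpha,x]+\beta)_{x\in D}:\ \alpha\in V,\ \beta\in\mathbb{F}_q\}.
\end{equation}
If $c_{\alpha,\beta}=0$, then $\chi_\alpha$ is constant on $D$. Hence
\begin{equation}\label{eq:dim}
\dim C_D=\frac nt+1\quad\text{whenever } |\chi_\alpha(D)|<|D| \text{ for all }\alpha\neq0.
\end{equation}
An $[N,k,d]_q$ code is \emph{at least almost optimal} if no $[N,k]_q$ code has minimum distance $d+2$ or more.

\begin{proposition}[Hamming bound \cite{HP}]\label{prop:ham}
An $[N,k]_q$ code with minimum distance at least $5$ satisfies $q^{N-k}\geq1+N(q-1)+\binom N2(q-1)^2$.
\end{proposition}

\subsection{Some results on character sums}

\begin{proposition}[{\cite[Chapter 13]{IR}}]\label{prop:cyc}
In $\mathbb{Z}[\zeta_p]$ we have $\mathbb{Z}[\zeta_p]/(\pi)=\mathbb{F}_p$ and $(p)=(\pi)^{p-1}$. (For $p=2$ the ring is $\mathbb{Z}$ and $\pi=-2$.)
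\end{proposition}

Put $\lambda_c=\sum_{u\in I}\zeta_p^{-\langle c,u\rangle_m}$. Fourier inversion on $V_m^{(p)}$ gives
\begin{equation}\label{eq:ind}
\delta_I(y)-\rho=p^{-m}\sum_{c\neq0}\lambda_c\,\zeta_p^{\langle c,y\rangle_m}.
\end{equation}
Substituting $y=F(x)$ and transforming in $x$, we get, for any $F:V\to V_m^{(p)}$,
\begin{equation}\label{eq:four}
\chi_{-a}(D_{F,I})-\rho r^2\delta_0(a)=p^{-m}\sum_{c\neq0}\lambda_cW_{F_c}(a).
\end{equation}

\section{Self-orthogonal codes from vectorial dual-bent functions with Condition I}

The hypothesis of \cite[Theorem 1]{WWFL} can be written as follows.

Condition I: $n$ is even, $t\leq\frac n2$, $m<\frac n2$, and $m\geq2$ if $p=2$. The function $F:V\to V_m^{(p)}$ is vectorial dual-bent, and
\begin{itemize}
\item $W_{F_c}(a)=\varepsilon r\zeta_p^{\langle c,F^*(a)\rangle_m}$ for all $c\neq0$ and $a\in V$, where $F^*$ is a vectorial dual and $\varepsilon\in\{\pm1\}$ is a constant ($\varepsilon=1$ if $p=2$);
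\item $F(zx)=F(x)$ for all $z\in\mathbb{F}_q^*$ and $x\in V$.
\end{itemize}

\subsection{Some lemmas}

The first two lemmas concern an arbitrary nonempty set $D\subseteq V$.

\begin{lemma}\label{lem:so}
If $p$ divides $|D|$ and $\chi_a(D)\equiv|D|\pmod{\pi^3}$ for all $a\in V$, then $C_D$ is self-orthogonal.
\end{lemma}

\begin{proof}
Let $u_a(x)=(\chi_a(x)-1)/\pi$. Since $(\zeta_p^j-1)/\pi=1+\zeta_p+\dots+\zeta_p^{j-1}\equiv j\pmod\pi$, the element $u_a(x)$ lies in $\mathbb{Z}[\zeta_p]$ and reduces to $\langle a,x\rangle$ modulo $\pi$. By hypothesis, $\sum_{x\in D}u_a(x)\equiv0\pmod{\pi^2}$. The identity $\chi_{a+b}=\chi_a\chi_b$ reads
\begin{equation*}
\pi u_au_b=u_{a+b}-u_a-u_b,
\end{equation*}
so $\sum_{x\in D}u_a(x)u_b(x)\equiv0\pmod\pi$. Therefore, in $\mathbb{F}_p$,
\begin{equation*}
\sum_{x\in D}1=\sum_{x\in D}\langle a,x\rangle=\sum_{x\in D}\langle a,x\rangle\langle b,x\rangle=0\qquad(a,b\in V).
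\end{equation*}
Thus the all-one vector and the vectors $(\langle a,x\rangle)_{x\in D}$ span a self-orthogonal code over $\mathbb{F}_q$. This code contains $C_D$, because the $\mathbb{F}_p$-linear map $x\mapsto[\alpha,x]$ is an $\mathbb{F}_q$-linear combination of the $\mathbb{F}_p$-coordinates of $x$, each of which has the form $\langle a,x\rangle$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $N=|D|$ and $\dim C_D=\frac nt+1<N$. Then $d(C_D^\perp)\geq3$. If $N\geq2r$, or if $q\geq4$ and $N\geq r+1$, then the Hamming bound shows that $C_D^\perp$ is at least almost optimal.
\end{lemma}

\begin{proof}
In $\mathbb{F}_q$-coordinates, $C_D$ has a generator matrix with columns $(1,x)^T$, $x\in D$. Any two of them are linearly independent, so $d(C_D^\perp)\geq3$. By Proposition \ref{prop:ham}, distance $5$ or more at the length and dimension of $C_D^\perp$ would require
\begin{equation*}
qr^2>N(q-1)+\binom N2(q-1)^2.
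\end{equation*}
As $q-1\geq q/2$, the right side is at least $qN(N+1)/4$, which rules out $N\geq2r$. If $q\geq4$, then $(q-1)^2\geq2q$ and the right side is at least $qN(N-1)$, which rules out $N\geq r+1$.
\end{proof}

The formulas in the next lemma are known \cite{WFW,CMP21}. We give a direct proof.

\begin{lemma}\label{lem:four}
Let $F$ satisfy Condition I, and put $D=D_{F,I}$, $D^*=D_{F^*,I}$. Then $F^*(0)=F(0)$,
\begin{equation*}
|D|=|D^*|=\rho r^2+\varepsilon r(\delta_I(F(0))-\rho),
\end{equation*}
and $\chi_a(D)=\varepsilon r(\delta_{D^*}(a)-\rho)$ for all $a\neq0$.
\end{lemma}

\begin{proof}
Let $g=\delta_D-\rho$ and $g^*=\delta_{D^*}-\rho$. The left side of Eq.~\eqref{eq:four} is $\widehat g(a)$. By Condition I and Eq.~\eqref{eq:ind} with $y=F^*(a)$, the right side is $\varepsilon rg^*(a)$. So
\begin{equation}\label{eq:key}
\widehat g=\varepsilon rg^*.
\end{equation}
Since $D=-D$, this gives the value of $\chi_a(D)$. Evaluating Eq.~\eqref{eq:key} at $0$, and summing it over $V$, we obtain respectively
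\begin{equation}\label{eq:size}
|D|=\rho r^2+\varepsilon rg^*(0),\qquad |D^*|=\rho r^2+\varepsilon rg(0).
\end{equation}
It remains to show that $F^*(0)=F(0)$. By Parseval's identity, $\sum_x g(x)^2=\sum_x g^*(x)^2$, that is, $(1-2\rho)(|D|-|D^*|)=0$. Take $I=\{F(0)\}$. Then $\rho=p^{-m}\neq\frac12$, so $|D|=|D^*|$. Now Eq.~\eqref{eq:size} gives $g^*(0)=g(0)$, which means $F^*(0)\in I$.
\end{proof}

\subsection{Self-orthogonal codes constructed from functions with Condition I}

\begin{theorem}[{\cite[Theorem 1]{WWFL}}]\label{thm:main}
Let $F$ satisfy Condition I and let $I\subseteq V_m^{(p)}$ be nonempty. Put $e=\delta_I(F(0))$ and
\begin{equation*}
N=(p^{n-m}-\varepsilon p^{\frac n2-m})|I|+\varepsilon p^{\frac n2}e,\qquad
M_j=p^{n-m-t}|I|+\varepsilon p^{\frac n2-t}(e-j)\quad(j=0,1).
\end{equation*}
Then $C_{D_{F,I}}$ is a self-orthogonal $[N,\frac nt+1]_q$ code with at most five nonzero weights, distributed as in Table 1. Its dual is at least almost optimal by the Hamming bound, except possibly when $q=2$, $m=\frac n2-1$, $|I|=1$ and $e=0$.
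\end{theorem}

\renewcommand{\thetable}{1}
\begin{table}[ht]
\centering
\caption{Weights of the code in Theorem 1}
\begin{tabular}{|c|c|}
\hline
Hamming weight & Multiplicity\\ \hline
$0$ & $1$\\
$N$ & $q-1$\\
$(q-1)M_1$ & $N-e$\\
$N-M_1$ & $(q-1)(N-e)$\\
$(q-1)M_0$ & $p^n-1-(N-e)$\\
$N-M_0$ & $(q-1)(p^n-1-(N-e))$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Write $D=D_{F,I}$ and $\kappa=\rho r=p^{\frac n2-m}|I|$, a positive multiple of $p$. Note that $n\geq4$, and $n\geq6$ if $p=2$. Hence $r\geq8$, and $\pi^3\mid r$ by Proposition \ref{prop:cyc}. Lemma \ref{lem:four} gives $|D|=N=\kappa(r-\varepsilon)+\varepsilon re$ and
\begin{equation}\label{eq:diff}
N-\chi_\alpha(D)=r(\kappa+\varepsilon(e-j))=qM_j\qquad\text{for }\alpha\neq0,\ j=\delta_I(F^*(\alpha)).
\end{equation}

\emph{Self-orthogonality.} We have $p\mid N$, and Eq.~\eqref{eq:diff} gives $\chi_\alpha(D)\equiv N\pmod r$. So Lemma \ref{lem:so} applies.

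\emph{Dimension and dual code.} If $\kappa\geq3$, then $N\geq\min\{3r-3,\,2r+3\}\geq2r$. If $\kappa=2$, then $p=2$, $m=\frac n2-1$, $|I|=1$ and $N=2r-2+re$. In both cases $N\geq r+1$, while $|\chi_\alpha(D)|\leq r$ for $\alpha\neq0$ by Lemma \ref{lem:four}. So the dimension is $\frac nt+1$ by Eq.~\eqref{eq:dim}. Lemma \ref{lem:dual} applies unless $q=2$, $\kappa=2$ and $e=0$, which is the stated exception.

\emph{Weights.} The words $c_{0,\beta}$ give the first two rows of Table 1. Let $\alpha\neq0$. Since $zD=D$ for $z\in\mathbb{F}_q^*$, the map $x\mapsto[\alpha,x]$ takes each nonzero value the same number $M$ of times on $D$. Hence
\begin{equation*}
wt(c_{\alpha,0})=(q-1)M,\qquad wt(c_{\alpha,\beta})=N-M\quad(\beta\neq0),
\end{equation*}
and
\begin{equation*}
N-\chi_\alpha(D)=M\sum_{z\in\mathbb{F}_q}\bigl(1-\zeta_p^{Tr_1^t(z)}\bigr)=qM.
\end{equation*}
Thus $M=M_j$ by Eq.~\eqref{eq:diff}. By Lemma \ref{lem:four}, exactly $N-e$ nonzero $\alpha$ have $j=1$. This gives the other four rows.
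\end{proof}

Since $N-M_j=(q-1)M_0+\varepsilon p^{\frac n2-t}j-\varepsilon p^{\frac n2-m}|I|$, our Table 1 agrees row by row with \cite[Table 1]{WWFL}.

\begin{remark}
The exception in Theorem \ref{thm:main} can be removed. In that case $q=2$ and $N=2r-2$. The dual code has only even weights, so its minimum distance is at least $4$. A binary $[N,N-n-1]$ code of distance at least $6$ would puncture to an $[N-1,N-n-1]$ code of distance at least $5$. Proposition \ref{prop:ham} would then give $r^2>\binom N2=(r-1)(2r-3)$, which is false for $r\geq8$.
\end{remark}

\section{Self-orthogonal codes from vectorial dual-bent functions with Conditions II and III}

The other families in \cite{WWFL} come from functions with Condition II or Condition III. Both conditions require $F$ to be vectorial bent with weakly regular components. Beyond that, we use only the following parts of them.
\begin{itemize}
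\item Condition II: $n$ is even and $m<\frac n2$; if $p=2$, then $m\geq2$ and $m+t<\frac n2$. Moreover, $F(0)=0$ and $W_{F_c}(a)=\varepsilon r\zeta_p^{\langle\sigma(c),F^*(a)\rangle_m}$ for a constant $\varepsilon\in\{\pm1\}$ and a permutation $\sigma$ of $V_m^{(p)}\setminus\{0\}$.
\item Condition III: $p$ is odd, $t\mid m$, $3m\leq n$ and $(n,q)\neq(3,3)$.
\end{itemize}

\begin{theorem}\label{thm:gen}
Let $F:V\to V_m^{(p)}$ be vectorial bent with weakly regular components, and suppose that $(p-1)(n-2m)\geq4$. For every nonempty $I\subseteq V_m^{(p)}$, the code $C_{D_{F,I}}$ is self-orthogonal of dimension $\frac nt+1$, and its dual is at least almost optimal by the Hamming bound.
\end{theorem}

\begin{proof}
Write $D=D_{F,I}$ and $N=|D|$. Let $v$ be the $\pi$-adic valuation on $\mathbb{Z}[\zeta_p]$, and put $h=(p-1)n/2$. Complex conjugation preserves $v$, since $\overline\pi=-\zeta_p^{-1}\pi$. So $W_{F_c}(0)\overline{W_{F_c}(0)}=p^n$ gives $v(W_{F_c}(0))=h$. By weak regularity, $W_{F_c}(a)/W_{F_c}(0)$ is a power of $\zeta_p$, whence $v(W_{F_c}(a)-W_{F_c}(0))\geq h+1$. Also $v(p^n)=2h\geq h+1$. Using Eq.~\eqref{eq:four} at $a$ and at $0$, we get
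\begin{equation*}
v(N)\geq h-(p-1)m\geq2,\qquad v(\chi_{-a}(D)-N)\geq h+1-(p-1)m\geq3.
\end{equation*}
These are the hypotheses of Lemma \ref{lem:so}.

The right side of Eq.~\eqref{eq:four} has absolute value less than $|I|r$. With $\theta=p^{\frac n2-m}$, it follows that $N>(\theta-1)|I|r$ and $|\chi_\alpha(D)|<|I|r$ for $\alpha\neq0$. If $p\leq3$, then $\theta\geq3$ and $N>2r$. If $p\geq5$, then $\theta\geq\sqrt5$ and $r\geq5^{3/2}$, so $N>(\sqrt5-1)r>r+1$. In both cases $\theta>2$, so Eq.~\eqref{eq:dim} and Lemma \ref{lem:dual} finish the proof.
\end{proof}

\begin{corollary}\label{cor}
The conclusions of Theorem \ref{thm:gen} hold for every nonempty $I$ if $F$ satisfies Condition II or Condition III. Under Condition II, the length of the code is $(p^{n-m}-\varepsilon p^{\frac n2-m})|I|+\varepsilon p^{\frac n2}\delta_I(0)$.
\end{corollary}

\begin{proof}
Under Condition II we have $n-2m\geq2$, and $n-2m\geq4$ if $p=2$. Under Condition III we have $n-2m\geq m\geq1$. There the inequality of Theorem \ref{thm:gen} can fail only if $p=3$ and $n-2m=1$, which forces the excluded case $(n,q)=(3,3)$.

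Now assume Condition II. For $I=\{0\}=\{F(0)\}$, every $\lambda_c$ equals $1$, so $\sigma$ does not affect the sum in Eq.~\eqref{eq:four}, and Eq.~\eqref{eq:key} holds for this $I$. Together with $p^m>2$, that is all the proof of Lemma \ref{lem:four} used to obtain $F^*(0)=F(0)$. Hence $W_{F_c}(0)=\varepsilon r$ for all $c\neq0$. For general $I$, Eqs.~\eqref{eq:ind} and \eqref{eq:four} now give $|D_{F,I}|=\rho r^2+\varepsilon r(\delta_I(0)-\rho)$.
\end{proof}

Corollary \ref{cor} contains \cite[Theorem 2]{WWFL}, as well as the statements on self-orthogonality, dimension and dual codes in \cite[Theorems 3--8]{WWFL}. Under Condition III, only particular sets $I$ were treated there.

\begin{example}
The bound $4$ in Theorem \ref{thm:gen} cannot be lowered to $2$. Take $t=m=1$. For $F=x_1^2+x_2^2+x_3^2$ on $\mathbb{F}_3^3$ and $I=\{0\}$, the word $(x_1)_{x\in D_{F,I}}$ has weight $8$, so it is not orthogonal to itself. For $F=x_1x_2+x_3x_4$ on $\mathbb{F}_2^4$ and $I=\{1\}$, exactly three points of $D_{F,I}$ have $x_1x_2=1$, so $(x_1)_{x\in D_{F,I}}$ and $(x_2)_{x\in D_{F,I}}$ are not orthogonal.
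\end{example}

\section{Comparison}

We set the proof of Theorem \ref{thm:main} beside the other available arguments.

\begin{itemize}
\item The proof in \cite{WWFL} first shows that $F^*$ inherits Condition I and imports the value distributions from \cite{WFW,CMP21}. It then evaluates two further character sums (Lemma 4 there) and proves self-orthogonality separately for odd and even $p$. Here Eq.~\eqref{eq:key} is the only sum evaluated. The homogeneity of $F^*$ and the count of pairs of symbols are not needed.

\item The divisibility criteria of \cite{LH,HX} do not apply directly to all codes in Theorem \ref{thm:main}. Take $F(x_1,x_2)=B(x_1x_2^{-1})$ with $B$ balanced, as in \cite[Eq.~(3)]{WWFL}, and $|I|=1$, $e=0$. For $(q,n,m)=(9,4,1)$ the nonzero weights are $16,21,22,24$. For $(q,n,m)=(8,6,2)$ they are $7,12,13,14$.

Conversely, Lemma \ref{lem:so} implies both criteria. Its proof is unchanged for multisets $D$, and every code containing the all-one vector is $C_D$ for some multiset. Suppose that all weights are divisible by $\Delta$, where $\Delta=p$ for odd $p$ and $\Delta=4$ for $p=2$. Then $\Delta$ divides $|D|$ and each $\nu_z=|\{x\in D:[\alpha,x]=z\}|$. Therefore $\chi_\alpha(D)-|D|=\sum_z\nu_z(\zeta_p^{Tr_1^t(z)}-1)$ is divisible by $\Delta\pi$, and hence by $\pi^3$.

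\item The closest earlier work is \cite{WH}. For $q>3$, it shows that the code $\{c_{\alpha,0}:\alpha\in V\}$ is self-orthogonal when $D$ is invariant under a subgroup of $\mathbb{F}_q^*$ of order greater than $2$. It gives character sum criteria for $q=2,3$, and applies these results to $\mathbb{F}_q^*$-invariant partial difference sets. Under Condition I, this approach also avoids counting pairs of symbols when $q>3$, but $q=2$ and $q=3$ need their own arguments. Lemma \ref{lem:so} treats all $q$ together and includes the all-one vector. It assumes no invariance, which is why it also yields Theorem \ref{thm:gen}.
\end{itemize}

Several ingredients are not new. The character values in Lemma \ref{lem:four} appear in \cite{WFW}, and \cite{WWFL} derives $F^*(0)=F(0)$ from \cite{CMP21}. Reading weights from the character sums of an $\mathbb{F}_q^*$-invariant set is standard \cite{CK}. Bounds on the preimage sizes of vectorial bent functions are studied in \cite{KP}. For $q=2$, Lemma \ref{lem:so} is essentially the classical argument that doubly-even codes are self-orthogonal \cite{HP}. Passing from divisibility in $\mathbb{Z}[\zeta_p]$ to the vanishing of sums over $\mathbb{F}_p$ is also the idea behind Hou's degree bound for $p$-ary bent functions \cite{Hou}. Our contribution is to use this idea as a criterion valid for every $q$, and the resulting proofs.

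\section{Conclusion}

We gave a short proof of the main theorem of \cite{WWFL} and extended its self-orthogonality statement.

(1) Under Condition I, the length, dimension, weight distribution and self-orthogonality of the code, and the near-optimality of its dual, all follow from the identity $\widehat g=\varepsilon rg^*$. The exceptional case for the dual code is unnecessary.

(2) When $(p-1)(n-2m)\geq4$, self-orthogonality needs only a vectorial bent function with weakly regular components. This one inequality covers Conditions II and III and explains the exclusion of $(n,q)=(3,3)$ in the latter.

\end{document}
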